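\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\irn}{\int_{\R^n}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\Lom}[1]{L^{#1}(\Omega)}
\newcommand{\Tmax}{T_{max}}
\newcommand{\init}{^{(0)}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\eps}{\varepsilon}
\newcommand{\umu}{\underline{\mu}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{Boundedness in the two-dimensional fully parabolic repulsion-dominated attraction-repulsion chemotaxis system with arbitrary diffusion rates}
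\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the chemotaxis system
\begin{equation*}
\begin{cases}
u_t = \Delta u - \chi\nabla\cdot(u\nabla v_1) + \xi\nabla\cdot(u\nabla v_2)\\
\partial_t v_1 = D_1\Delta v_1 - \beta v_1 + \alpha u \\
\partial_t v_2 = D_2\Delta v_2 - \delta v_2 + \gamma u
\end{cases}
\end{equation*}
in a disc, with no-flux boundary conditions and arbitrary positive coefficients. If $\Theta:=\frac{\chi\alpha}{D_1}-\frac{\xi\gamma}{D_2}\le0$, then radial solutions of any mass are global and eventually obey a bound that depends on the data only through their mass. The same holds under a discrete rotational symmetry of sufficiently high order, and for $\Theta>0$ if the mass is below $4\pi/\Theta$. The sign condition is sharp for such a bound: if $\Theta>0$, there are arbitrarily concentrated steady states with mass close to $8\pi/\Theta$. The proof uses no energy functional. It rests on a Liouville theorem, which also applies to the balanced system in four dimensions.\\

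\textbf{Math Subject Classification (MSC2020):} 35B45, 92C17; 35B53, 35Q92, 35K55
\end{abstract}

\section{Introduction}
In the Keller--Segel system (\cite{KS,BBTW})
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\\
v_t=\Delta v-v+u,
\end{cases}
\end{equation}
cells follow ($\chi>0$) or avoid ($\chi<0$) a signal that they secrete themselves. In the plane, the sign of $\chi$ decides whether singularities can form. Under attraction, radial solutions in a disc are bounded if their mass is below $8\pi/\chi$ (\cite{NSY}), and larger masses can collapse in finite time (\cite{HV}). Under repulsion, all solutions are bounded (\cite{CLM}).

Two competing signals appear in the model of \cite{luca} for the aggregation of microglia in Alzheimer's disease:
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v_1)+\xi\nabla\cdot(u\nabla v_2) &\text{in }\Om\times(0,T),\\
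\partial_tv_1=D_1\Delta v_1-\beta v_1+\alpha u &\text{in }\Om\times(0,T),\\
\partial_tv_2=D_2\Delta v_2-\delta v_2+\gamma u &\text{in }\Om\times(0,T),\\
\partial_\nu u=\partial_\nu v_1=\partial_\nu v_2=0 &\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)=u\init,\quad v_1(\cdot,0)=v_1\init,\quad v_2(\cdot,0)=v_2\init &\text{in }\Om.
\end{cases}
\end{equation}
All eight coefficients are positive, and the cells drift along the gradient of
\[
V:=\chi v_1-\xi v_2 .
\]
Which combination of the coefficients takes over the role that $\chi$ plays in \eqref{KS}?

For $D_1=D_2$ it is $\chi\alpha-\xi\gamma$, because then $V$ solves, up to terms of lower order, a heat equation with source $(\chi\alpha-\xi\gamma)u$. Planar solutions are bounded if $\chi\alpha\le\xi\gamma$ (\cite{jin,liu_tao,lin_mu_wang}); for the opposite planar case see \cite{NSeY}. If $\chi\alpha>\xi\gamma$, finite-time blow-up in three-dimensional balls was proved by Lankeit \cite{lankeit}, who adapted the energy method of \cite{win_bu} (see also \cite{chiyo_yokota} for $\beta=\delta$). The same quantity governs the simplified systems in which one or both signal equations are elliptic (\cite{tao_wang,jin_wang_jde}).

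For $D_1\ne D_2$ this reduction is lost, and there are two candidates. Before the signals have had time to diffuse, $V$ changes at the rate $(\chi\alpha-\xi\gamma)u$. Once they have relaxed, the strength of the interaction at short range is
\begin{equation}\label{Theta}
\Theta:=\frac{\chi\alpha}{D_1}-\frac{\xi\gamma}{D_2}.
\end{equation}
The two numbers can have opposite signs. The closest earlier result for large data that we know of is due to Jin and Wang \cite{jin_wang}. By means of a Lyapunov functional they proved boundedness and convergence in planar domains if
\begin{equation}\label{JW}
\frac{\xi\gamma}{\chi\alpha}\ge\max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac\beta\delta,\frac\delta\beta\Big\}.
\end{equation}
In comparison, $\Theta\le0$ only asks that $\frac{\xi\gamma}{\chi\alpha}\ge\frac{D_2}{D_1}$. For boundedness, the decay rates can be removed from \eqref{JW} with little effort (Appendix~\ref{app}). The quotient $\frac{D_1}{D_2}$, however, is tied to the energy method. Entropy estimates need a sign for $\int\nabla u\cdot\nabla V$. If decay is neglected, an oscillation of $u$ with frequency $\omega$ and wave vector $k$ contributes to this integral with the sign of
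\[
\frac{\chi\alpha D_1}{\omega^2+D_1^2|k|^4}-\frac{\xi\gamma D_2}{\omega^2+D_2^2|k|^4},
\]
and this is nonpositive for all $\omega$ precisely if $\frac{\xi\gamma}{\chi\alpha}\ge\max\{\frac{D_1}{D_2},\frac{D_2}{D_1}\}$.

The remaining range $\frac{D_2}{D_1}\le\frac{\xi\gamma}{\chi\alpha}<\frac{D_1}{D_2}$ is that of a repellent which is strong enough but arrives late. There the dynamics need not be of gradient type. Take, for instance, $\chi\alpha=\xi\gamma$, $\beta=\delta$ and $D_1>D_2$. Steady states then satisfy $\io|\nabla u|^2/u=\io\nabla u\cdot\nabla V\le0$ and thus are constant. But the growth rates $z$ of perturbations of a constant $\bar u$ along a Neumann eigenfunction with eigenvalue $\varkappa>0$ solve
\[
(z+\varkappa)(z+D_1\varkappa+\beta)(z+D_2\varkappa+\beta)+\bar u\chi\alpha(D_1-D_2)\varkappa^2=0,
\]
and for large $\bar u$ two of them are non-real with positive real part. At large mass, the only steady state is therefore subject to an oscillatory instability.

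We will show that nevertheless $\Theta$ alone decides, at least for symmetric solutions. For even $n$ we identify $\R^n$ with $\mathbb{C}^{n/2}$, and for an integer $\ell\ge2$ we call a function $\varphi$ \emph{$\ell$-symmetric} if $\varphi(e^{2\pi i/\ell}x)=\varphi(x)$ for all $x$. Radial functions are $\ell$-symmetric for every $\ell$. We set $\lambda:=\min\{\beta,\delta\}$ and consider initial data with
\begin{equation}\label{init}
0\le u\init\in C(\Ombar),\qquad 0\le v_1\init,\,v_2\init\in W^{1,\infty}(\Om).
\end{equation}

\begin{theorem}\label{thm}
Let $n=2$, $R>0$, $\Om=B_R\subset\R^n$ and $D_1,D_2,\alpha,\beta,\gamma,\delta,\chi,\xi\in(0,\infty)$. Let $m>0$ be such that
\[
\Theta m<4\pi,
\]
which is no restriction on $m$ if $\Theta\le0$. Then there is $\ell_0\ge2$ such that for every $\ell\ge\ell_0$ one can find $C>0$ with the following property. For all $\ell$-symmetric initial data as in \eqref{init} with $\io u\init\le m$, the solution of \eqref{sys} is global and bounded, and
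\begin{equation}\label{universal}
\norm[\Lom\infty]{u(\cdot,t)}\le C\Big(1+t^{-\frac12}+e^{-\lambda t}\sum_{j=1}^2\norm[\Lom\infty]{\nabla v_j\init}\Big)^n\qquad\text{for all }t>0.
\end{equation}
In particular, this applies to all radially symmetric data of mass at most $m$.
\end{theorem}

When $D_1>D_2$, the condition $\Theta\le0$ also covers systems with $\chi\alpha>\xi\gamma$, which would be called attraction-dominated in the terminology of \cite{tao_wang,lankeit}. The condition cannot be relaxed:

\begin{theorem}\label{thm:sharp}
Let $\Om=B_R\subset\R^2$ and $\Theta>0$. For every sufficiently large $N$, \eqref{sys} has a positive radial steady state $(u_N,v_{1,N},v_{2,N})$ with $u_N(0)=N$, and $\io u_N\to\frac{8\pi}\Theta$ as $N\to\infty$.
\end{theorem}

Hence radial solutions of every mass admit an eventual bound depending only on that mass if and only if $\Theta\le0$.

The method applies to one more mass-critical case of \eqref{sys}. If $D_1=D_2$ and $\chi\alpha=\xi\gamma$, then $V_t=D_1\Delta V-\delta V+\chi(\delta-\beta)v_1$, and the critical dimension is four. For $\delta>\beta$ this is a system with indirect production of an attractant, which has a Lyapunov functional and a critical mass (\cite{FS17,FS19,MLL}). For $\delta<\beta$ it describes delayed repulsion, and we obtain:

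\begin{theorem}\label{thm:4d}
Let $n=4$, $\Om=B_R\subset\R^n$, $D_1=D_2$, $\chi\alpha=\xi\gamma$ and $\delta\le\beta$. Then the conclusion of Theorem~\ref{thm} holds for every $m>0$.
\end{theorem}

Let us also say what we do not prove. For $\Theta>0$ we do not treat masses between $4\pi/\Theta$ and $8\pi/\Theta$, nor do we construct an unbounded solution for general coefficients. Data without symmetry are covered only if $\frac{\xi\gamma}{\chi\alpha}\ge\max\{\frac{D_1}{D_2},\frac{D_2}{D_1}\}$ (Proposition~\ref{prop:app}), which includes all systems with $\Theta\le0$ and $D_1\le D_2$. Remark~\ref{rem:sym} indicates where symmetry matters.

We turn to the idea of the proof. As in the rescaling method of \cite{GS,PQS}, a failure of \eqref{universal} produces a nontrivial bounded solution $U$ of finite mass on $\R^n\times(-\infty,0]$, whose drift $F$ depends on the entire past of $U$. We study the mass outside a ball,
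\[
\mu(r,t):=\int_{|x|>r}U(x,t)\,\mathrm{d}x
\]
(cumulated densities go back to \cite{JL}). In general nothing is known about the sign of $x\cdot F$. Suppose, however, that $\mu(r,t)$ is very small. By Harnack's inequality, almost all of the mass must then have stayed in a ball much smaller than $B_r$ for a time much longer than $r^2$. Both signals have thus had time to relax, and on $\partial B_r$ the drift is close to that of a point mass at rest. In the plane, with $m_0$ denoting the mass of $U$, this drift is $-\frac{\Theta m_0}{2\pi}\frac x{|x|^2}$. If $\Theta m_0<4\pi$, it follows that
\begin{equation}\label{intro:ineq}
\mu_t\ge\mu_{rr}+\frac{1-\sigma}r\mu_r\qquad\text{wherever }\mu\le\eta,
\end{equation}
with some $\sigma,\eta>0$. This suffices for a comparison with subsolutions lying below $\eta$. Since \eqref{intro:ineq} is a heat inequality in dimension $2-\sigma<2$, the positive boundary value of $\mu$ at $r=0$ spreads to all radii, which is impossible for an integrable $U$. No information about the dynamics in the concentrated core is needed. (The observation that a nonlocal term can be controlled wherever the solution is small is familiar from nonlocal Fisher--KPP equations, see e.g.\ \cite{HR}.)

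Section~\ref{sec:locex} collects local existence and linear estimates. Ancient solutions are introduced in Section~\ref{sec:ancient}, their drift is identified in Section~\ref{sec:drift}, and they are shown to vanish in Section~\ref{sec:liouville}. Section~\ref{sec:proof} contains the rescaling argument and Section~\ref{sec:steady} the construction of steady states.

\section{Local existence and linear estimates}\label{sec:locex}

\begin{lemma}\label{lem:ex}
Let $\Om\subset\R^n$ be a smooth bounded domain and assume \eqref{init}. Then there are $\Tmax\in(0,\infty]$ and a unique nonnegative classical solution of \eqref{sys} in $\Om\times(0,\Tmax)$ which is continuous on $\Ombar\times[0,\Tmax)$ and has $v_1,v_2\in L^\infty_{loc}([0,\Tmax);W^{1,q}(\Om))$ for $q\in(n,\infty)$. It satisfies $\io u(\cdot,t)=\io u\init$, and
\[
\text{if }\Tmax<\infty,\quad\text{then}\quad\limsup_{t\nearrow\Tmax}\norm[\Lom\infty]{u(\cdot,t)}=\infty.
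\]
If $\Om=B_R$ and the data are $\ell$-symmetric, then so is the solution.
\end{lemma}
\begin{proof}
This is the usual contraction argument, see \cite[Lemma~3.1]{BBTW} and \cite[Lemma~3.1]{tao_wang}. Symmetry is a consequence of uniqueness.
\end{proof}

Up to the end of Section~\ref{sec:proof}, we are in the setting of Theorem~\ref{thm} or of Theorem~\ref{thm:4d}. Constants may depend on $R$ and on the coefficients without further mention. With the Neumann heat semigroup $e^{t\Delta}$ of $\Om$ we can write
\begin{equation}\label{Vrep}
V(\cdot,t)=V\init(\cdot,t)+\sum_{j=1}^2\int_0^tg_j(s)\,e^{D_js\Delta}u(\cdot,t-s)\ds,
\end{equation}
where $V\init(\cdot,t):=\chi e^{-\beta t}e^{D_1t\Delta}v_1\init-\xi e^{-\delta t}e^{D_2t\Delta}v_2\init$ and
\begin{align*}
g_1(s)&:=\chi\alpha e^{-\beta s},& g_2(s)&:=-\xi\gamma e^{-\delta s}&&\text{if }n=2,\\
g_1(s)&:=\chi\alpha(e^{-\beta s}-e^{-\delta s}),& g_2(s)&:=0&&\text{if }n=4.
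\end{align*}
In both cases,
\begin{equation}\label{g}
a_j:=\lim_{s\searrow0}s^{1-\frac n2}g_j(s)\quad\text{exists, and}\quad|g_j(s)|\le|a_j|s^{\frac n2-1}\text{ for all }s>0.
\end{equation}
We put
\[
\Theta:=\sum_{j=1}^2a_jD_j^{-\frac n2}\qquad\text{and}\qquad\kappa(m):=\frac{2\Theta m}{(4\pi)^{n/2}}.
\]
For $n=2$ this agrees with \eqref{Theta}, and for $n=4$ we have $\Theta=\chi\alpha(\delta-\beta)D_1^{-2}\le0$. The hypotheses of either theorem therefore imply
\begin{equation}\label{kappa}
\kappa(m_0)<n\qquad\text{for all }m_0\in[0,m].
\end{equation}

We need the following known properties of the semigroup, whose kernel we denote by $G$.

\begin{lemma}\label{lem:semigroup}
There is $C>0$ such that for all $t>0$,
\begin{align}
\norm[\Lom p]{\nabla e^{t\Delta}\varphi}&\le Ct^{-\frac12-\frac n2(\frac1q-\frac1p)}\norm[\Lom q]{\varphi}&&\text{if }1\le q\le p\le\infty,\label{sg1}\\
\norm[\Lom\infty]{e^{t\Delta}\nabla\cdot\Phi}&\le Ct^{-\frac12}\norm[\Lom\infty]{\Phi}&&\text{if }\Phi\in C^1(\Ombar;\R^n),\ \Phi\cdot\nu=0,\label{sg2}\\
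\norm[\Lom\infty]{\nabla e^{t\Delta}\varphi}&\le C\norm[\Lom\infty]{\nabla\varphi},\label{sg3}\\
G(x,y,t)&\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}&&\text{if }x,y\in\Om,\ t\le1.\label{sg4}
\end{align}
For $\rho\in(0,1]$, the same estimates hold in $B_{R/\rho}$ with the same $C$.
\end{lemma}
\begin{proof}
Estimate \eqref{sg1} follows from \cite[Lemma~1.3~(ii)]{win_aggr}, and \eqref{sg2} is dual to its case $p=q=1$. As $\Om$ is convex, \eqref{sg3} follows from the maximum principle for $|\nabla e^{t\Delta}\varphi|^2$. For \eqref{sg4} see \cite[Theorem~3.2.9]{davies}. The last statement results from scaling.
\end{proof}

We also use the H\"older estimate (\cite[Theorem~III.10.1]{LSU}) and the Harnack inequality (\cite[Theorem~3]{AS}, applied along a chain of cylinders) for classical solutions of
\begin{equation}\label{linear}
U_t=\Delta U-\nabla\cdot(UF),\qquad|F|\le L.
\end{equation}

\begin{lemma}\label{lem:linear}
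Let $L>0$.
\begin{enumerate}
\item[(i)] There are $\theta\in(0,1)$ and $C>0$ such that every solution of \eqref{linear} in $B_1\times(-1,0]$ with $|U|\le L$ is bounded by $C$ in $C^{\theta,\theta/2}(\overline{B_{1/2}}\times[-\frac14,0])$.
\item[(ii)] Let $O\subset\R^n$ be a bounded domain, $O'\subset O$ compact and $0<s_1<s_2<s_3$. There is $C>0$ such that every nonnegative solution of \eqref{linear} in $O\times(-s_3,0]$ satisfies
\[
\sup_{O'\times[-s_2,-s_1]}U\le C\inf_{O'}U(\cdot,0).
\]
\end{enumerate}
\end{lemma}

\section{Ancient solutions and their decay}\label{sec:ancient}
Let $\Gamma(x,t):=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ and
\[
K(x,s):=s^{\frac n2-1}\sum_{j=1}^2a_j(\nabla\Gamma)(x,D_js).
\]
From $(\nabla\Gamma)(x,t)=-\frac x{2t}\Gamma(x,t)$ we obtain $C_K>0$ with
\begin{equation}\label{Kbounds}
|K(x,s)|\le\frac{C_K}{(|x|+\sqrt s)^3}\qquad\text{and}\qquad\irn|K(x,s)|\,\mathrm{d}x\le C_Ks^{\frac{n-3}2}.
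\end{equation}
Since $\int_0^\infty s^{-2}e^{-|x|^2/(4Ds)}\ds=4D|x|^{-2}$, we also have
\begin{equation}\label{static}
m_0\int_0^\infty K(x,s)\ds=-\kappa(m_0)\frac x{|x|^2}\qquad\text{for }x\ne0,\ m_0\ge0.
\end{equation}

By an \emph{ancient solution of mass at most $m$} we mean a bounded nonnegative function $U\in C^{2,1}(\R^n\times(-\infty,0])$ which satisfies $\irn U(\cdot,t)\le m$ for all $t\le0$ and
\begin{equation}\label{ancient}
U_t=\Delta U-\nabla\cdot(UF[U]),\qquad F[U](x,t):=\int_0^\infty\irn K(x-y,s)U(y,t-s)\dy\ds.
\end{equation}
For $\rho>0$ and $t_0\le0$, the function
\begin{equation}\label{scaling}
\widetilde U(x,t):=\rho^nU(\rho x,t_0+\rho^2t)
\end{equation}
is again such a solution, and $F[\widetilde U](x,t)=\rho F[U](\rho x,t_0+\rho^2t)$.

The first lemma shows that a local bound for $U$ gives a local bound for the drift.

\begin{lemma}\label{lem:drift}
Let $U\ge0$ be measurable with $\irn U(\cdot,t)\le m$ for $t\le0$, and suppose that $U\le L\rho^{-n}$ in $B_\rho(x)\times(-\infty,0]$. Then for all $t\le0$,
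\begin{equation}\label{majorant}
\irn|K(x-y,s)|U(y,t-s)\dy\le C_K\cdot
\begin{cases}
L\rho^{-n}s^{\frac{n-3}2}+m\rho^{-3}&\text{if }s\le\rho^2,\\
ms^{-\frac32}&\text{if }s>\rho^2,
\end{cases}
\end{equation}
and $|F[U](x,t)|\le3C_K(L+m)\rho^{-1}$.
\end{lemma}
\begin{proof}
If $s\le\rho^2$, we use the second estimate of \eqref{Kbounds} in $B_\rho(x)$ and the first one outside. If $s>\rho^2$, we use the first one everywhere. An integration over $s$ gives the bound for $F[U]$.
\end{proof}

In particular, the drift of an ancient solution is bounded. For $\zeta\in C_c^\infty(\R^n)$ we have
\begin{equation}\label{weak}
\ddt\irn\zeta U=\irn U\big(\Delta\zeta+F[U]\cdot\nabla\zeta\big).
\end{equation}
Applied to cut-off functions of growing radius, this shows that the mass $m_0:=\irn U(\cdot,t)$ does not depend on $t$.

Symmetry confines all concentration to the origin:

\begin{lemma}\label{lem:decay}
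For every $m>0$ there is $\ell_1\ge2$ with the following property. If $\ell\ge\ell_1$, then there is $\Lambda>0$ such that every $\ell$-symmetric ancient solution of mass at most $m$ satisfies
\[
U(x,t)\le\Lambda|x|^{-n}\quad\text{and}\quad|F[U](x,t)|\le\Lambda|x|^{-1}\qquad\text{for all }x\ne0,\ t\le0.
\]
\end{lemma}
\begin{proof}
Let $U\not\equiv0$. For $r_0>0$ we set $d(x):=\min\{|x|,r_0\}$ and $S:=\sup d^nU\in(0,\infty)$. We choose $(x_0,t_0)$ with $d(x_0)^nU(x_0,t_0)\ge S/2$ and put $\rho:=U(x_0,t_0)^{-1/n}$, so that $\rho\le(2/S)^{1/n}d(x_0)$.

Suppose that $S>2\,(4/\sin\frac\pi\ell)^n$. Then $\rho\le\frac14d(x_0)\sin\frac\pi\ell$. In $B_{2\rho}(x_0)$ we thus have $d\ge d(x_0)/2$, whence
\[
U\le\frac{2^nS}{d(x_0)^n}\le2^{n+1}\rho^{-n}\qquad\text{in }B_{2\rho}(x_0)\times(-\infty,0].
\]
By Lemma~\ref{lem:drift}, $|F[U]|\le3C_K(2^{n+1}+m)\rho^{-1}$ in $B_\rho(x_0)\times(-\infty,0]$. After rescaling, Lemma~\ref{lem:linear}~(i) yields $c\in(0,\frac12)$, depending on $m$ but not on $U$ or $\ell$, such that $U(\cdot,t_0)\ge\frac12\rho^{-n}$ in $B_{c\rho}(x_0)$. Consequently,
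\[
\int_{B_\rho(x_0)}U(\cdot,t_0)\ge\eps_0:=\tfrac12|B_c|.
\]
The $\ell$ rotated copies of $x_0$ have mutual distances of at least $2|x_0|\sin\frac\pi\ell\ge8\rho$, so that $\ell\eps_0\le m$.

If we fix $\ell_1>m/\eps_0$, then for $\ell\ge\ell_1$ we therefore have $S\le2\,(4/\sin\frac\pi\ell)^n$. Letting $r_0\to\infty$ gives the first estimate. The second one follows, with a larger $\Lambda$, from Lemma~\ref{lem:drift} applied with radius $|x|/2$.
\end{proof}

\section{The drift where little mass is outside}\label{sec:drift}
In this section and the next one, $U$ is an $\ell$-symmetric ancient solution of mass $m_0\in(0,m]$, where $\ell\ge\ell_1$. We write $F:=F[U]$ and
\[
\mu(r,t):=\int_{|x|>r}U(x,t)\,\mathrm{d}x=m_0-\int_{B_r}U(\cdot,t).
\]
The following lemma is the central step. Although $F$ depends on the whole history of $U$, smallness of $\mu$ at a single point $(r,t)$ determines $x\cdot F$ on $\partial B_r$ up to a small error.

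\begin{lemma}\label{lem:key}
For every $\eps>0$ there is $\eta>0$ such that for all $x\ne0$ and $t\le0$,
\[
\mu(|x|,t)\le\eta\qquad\text{implies}\qquad\big|x\cdot F(x,t)+\kappa(m_0)\big|\le\eps.
\]
\end{lemma}
\begin{proof}
Otherwise there are $x_k\ne0$ and $t_k\le0$ with $\mu(|x_k|,t_k)\to0$ and
\begin{equation}\label{contra}
\big|x_k\cdot F(x_k,t_k)+\kappa(m_0)\big|>\eps.
\end{equation}
We define $U_k$ by \eqref{scaling} with $\rho=|x_k|$ and $t_0=t_k$, and we may assume that $e_k:=x_k/|x_k|$ converges to a unit vector $e$. Each $U_k$ has mass $m_0$ and obeys the estimates of Lemma~\ref{lem:decay}. Moreover,
\begin{equation}\label{tail0}
\int_{|y|>1}U_k(y,0)\dy\to0\qquad\text{and}\qquad x_k\cdot F(x_k,t_k)=e_k\cdot F[U_k](e_k,0).
\end{equation}

By \eqref{tail0}, the infimum of $U_k(\cdot,0)$ over $\{1\le|y|\le2\}$ tends to zero. On any annulus compactly contained in $\R^n\setminus\{0\}$, the drifts $F[U_k]$ are bounded uniformly in $k$ and $t$. Since annuli are connected, Lemma~\ref{lem:linear}~(ii) shows that
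\begin{equation}\label{vanish}
U_k\to0\qquad\text{locally uniformly in }(\R^n\setminus\{0\})\times(-\infty,0).
\end{equation}

Next we fix $\zeta\in C_c^\infty(\R^n)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. Then $\irn\zeta U_k(\cdot,0)\to m_0$ by \eqref{tail0}. For each $s>0$, \eqref{weak} gives
\[
\irn\zeta U_k(\cdot,0)-\irn\zeta U_k(\cdot,-s)=\int_{-s}^0\irn U_k\big(\Delta\zeta+F[U_k]\cdot\nabla\zeta\big).
\]
The integrand on the right is supported in a fixed annulus and uniformly bounded there, so that by \eqref{vanish} the integral tends to zero. Thus $\irn\zeta U_k(\cdot,-s)\to m_0$, and another application of \eqref{vanish} yields
\[
\int_{B_r}U_k(\cdot,-s)\to m_0\qquad\text{for all }r>0\text{ and }s>0.
\]
As $m_0$ is the total mass and $K(\cdot,s)$ is bounded and continuous, we conclude that
\[
\irn K(e_k-y,s)U_k(y,-s)\dy\to m_0K(e,s)\qquad\text{for every }s>0.
\]
Estimate \eqref{majorant} with $x=e_k$, $\rho=\frac12$ and $L=\Lambda$ provides a majorant which is integrable over $s\in(0,\infty)$ and independent of $k$. By dominated convergence and \eqref{static},
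\[
e_k\cdot F[U_k](e_k,0)\to m_0\,e\cdot\int_0^\infty K(e,s)\ds=-\kappa(m_0).
\]
In view of \eqref{tail0}, this contradicts \eqref{contra}.
\end{proof}

\begin{remark}\label{rem:sym}
Without symmetry, the point at which the mass is concentrated could move. The two signals would then trail behind it at different distances, and their combined drift need not be close to \eqref{static}. We do not know whether such a motion can sustain a singularity when $\Theta\le0$.
\end{remark}

\section{The Liouville theorem}\label{sec:liouville}
We first turn Lemma~\ref{lem:key} into a linear differential inequality.

\begin{lemma}\label{lem:diffineq}
If $\kappa(m_0)<n$, then there are $\sigma\in(0,1]$ and $\eta\in(0,m_0)$ such that
\[
\mu_t\ge\mu_{rr}+\frac{1-\sigma}r\mu_r\qquad\text{at every }(r,t)\in(0,\infty)\times(-\infty,0]\text{ with }\mu(r,t)\le\eta.
\]
\end{lemma}
\begin{proof}
We have $\mu_r=-\int_{\partial B_r}U$ and hence $\mu_{rr}=\frac{n-1}r\mu_r-\int_{\partial B_r}\partial_\nu U$. An integration of \eqref{ancient} over $B_r$ therefore gives
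\[
\mu_t=-\int_{\partial B_r}\partial_\nu U+\int_{\partial B_r}UF\cdot\nu=\mu_{rr}-\frac{n-1}r\mu_r+\frac1r\int_{\partial B_r}U\,x\cdot F.
\]
We choose $\sigma\in(0,1]$ with $\kappa(m_0)<n-\sigma$. By Lemma~\ref{lem:key} there is $\eta\in(0,m_0)$ such that $\mu(r,t)\le\eta$ implies $x\cdot F(x,t)\ge-(n-\sigma)$ for all $x\in\partial B_r$. At such $(r,t)$, the last term above is at least $\frac{n-\sigma}r\mu_r$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Assume \eqref{kappa} and let $\ell\ge\ell_1$. Then every $\ell$-symmetric ancient solution of mass at most $m$ vanishes identically.
\end{lemma}
\begin{proof}
Suppose that the mass $m_0$ is positive, and take $\sigma$ and $\eta$ from Lemma~\ref{lem:diffineq}. For $\rho,T>0$ we define
\[
\umu(r,t):=\eta\Big(1-\Big(\frac r\rho\Big)^\sigma+\frac{t+r^2-\rho^2}T\Big),\qquad(r,t)\in[0,\rho]\times[-T,0].
\]
Then $\umu\le\eta$, and for $r>0$,
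\begin{equation}\label{sub}
\umu_t-\umu_{rr}-\frac{1-\sigma}r\umu_r=\frac\eta T\big(1-2(2-\sigma)\big)<0.
\end{equation}
For $t=-T$ and for $r=\rho$ we have $\umu\le0\le\mu$, and for $r=0$ we have $\umu\le\eta<m_0=\mu$.

If $\mu-\umu$ had a negative minimum, this would hence be attained at some $(r,t)\in(0,\rho)\times(-T,0]$. At this point $\mu<\umu\le\eta$, so that Lemma~\ref{lem:diffineq} applies. Together with $\mu_t\le\umu_t$, $\mu_r=\umu_r$ and $\mu_{rr}\ge\umu_{rr}$, it contradicts \eqref{sub}.

Therefore $\mu\ge\umu$. Letting first $T\to\infty$ and then $\rho\to\infty$, we find that $\mu(r,0)\ge\eta$ for every $r>0$. This is impossible, because $U(\cdot,0)$ is integrable.
\end{proof}

\section{Proof of Theorems~\ref{thm} and~\ref{thm:4d}}\label{sec:proof}
For a solution of \eqref{sys} we abbreviate
\[
W(t):=1+t^{-\frac12}+e^{-\lambda t}\sum_{j=1}^2\norm[\Lom\infty]{\nabla v_j\init}.
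\]
It remains to extract an ancient solution from a sequence that violates \eqref{universal}.

\begin{lemma}\label{lem:rescale}
For every $m>0$ there is $\ell_2\ge2$ with the following property. Let $\ell\ge\ell_2$, and suppose that for each $k\in\mathbb{N}$ there are an $\ell$-symmetric solution of \eqref{sys} with $\io u_k\le m$ and a time $T_k$ in its existence interval such that $\norm[\Lom\infty]{u_k(\cdot,T_k)}^{1/n}\ge kW_k(T_k)$. Then there is a nontrivial $\ell$-symmetric ancient solution of mass at most $m$.
\end{lemma}
\begin{proof}
The constants $c_i$ below may depend on $m$, but not on $k$ or $\ell$. We only consider large $k$.

\emph{Step 1: Rescaling.} Since $W_k(t)\to\infty$ as $t\searrow0$, the quotient $\norm[\Lom\infty]{u_k(\cdot,t)}^{1/n}/W_k(t)$ attains its maximum over $(0,T_k]$ at some $t_k$. We set $\rho_k:=\norm[\Lom\infty]{u_k(\cdot,t_k)}^{-1/n}$ and $d_k:=\frac12\min\{1,t_k\}$. Then $\rho_kW_k(t_k)\le\frac1k$, and in particular $\rho_k\le\frac1k$ and $d_k\rho_k^{-2}\ge\frac{k^2}2$. On $[t_k-d_k,t_k]$ we have $W_k\le c_1W_k(t_k)$ with $c_1:=\max\{\sqrt2,e^{\lambda/2}\}$. In $\Om_k:=B_{R/\rho_k}$ we define
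\[
U_k(y,\tau):=\rho_k^nu_k(\rho_ky,t_k+\rho_k^2\tau),\qquad F_k(y,\tau):=\rho_k(\nabla V_k)(\rho_ky,t_k+\rho_k^2\tau).
\]
These functions satisfy $\partial_\tau U_k=\Delta U_k-\nabla\cdot(U_kF_k)$ and $\int_{\Om_k}U_k\le m$. By the choice of $t_k$,
\[
U_k\le c_1^n\quad\text{in }\Om_k\times[-\tfrac{k^2}2,0],\qquad U_k(y_k,0)=1\quad\text{for some }y_k\in\overline{\Om_k}.
\]

\emph{Step 2: A bound for the drift.} Let $\Delta_k$ be the Neumann Laplacian of $\Om_k$. According to \eqref{Vrep},
\begin{equation}\label{Fk}
F_k(\cdot,\tau)=F_k\init(\cdot,\tau)+\sum_{j=1}^2\int_0^{t_k\rho_k^{-2}+\tau}\rho_k^{2-n}g_j(\rho_k^2s)\,\nabla e^{D_js\Delta_k}U_k(\cdot,\tau-s)\ds,
\end{equation}
where $F_k\init$ is the rescaled gradient of $V_k\init$. Let $\tau\in[-\frac{k^2}4,0]$. By \eqref{sg3}, $|F_k\init(\cdot,\tau)|\le c_2\rho_kW_k(t_k)\le c_2/k$. We apply \eqref{g} and \eqref{sg1} with $p=\infty$, taking $q=\infty$ for $s\le1$ and $q=1$ for $s>1$. This bounds the integrands in \eqref{Fk} by
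\begin{equation}\label{maj2}
c_3s^{\frac{n-3}2}\quad\text{for }s\le1\qquad\text{and}\qquad c_3s^{-\frac32}\quad\text{for }s>1.
\end{equation}
Hence $|F_k|\le c_4$ in $\Om_k\times[-\frac{k^2}4,0]$.

\emph{Step 3: The points $y_k$ remain bounded.} For $\tau_0\in(0,1]$, Duhamel's formula and \eqref{sg2} give
\[
1=U_k(y_k,0)\le\big(e^{\tau_0\Delta_k}U_k(\cdot,-\tau_0)\big)(y_k)+c_5\sqrt{\tau_0}.
\]
We fix $\tau_0$ with $c_5\sqrt{\tau_0}\le\frac12$. Then \eqref{sg4} and the symmetry of $U_k$ show that
\[
\frac12\le c_6\int_{\Om_k}e^{-|y_k-y|^2/c_6}\,U_k(y,-\tau_0)\dy\le\frac{c_6m}\ell\sup_{y\in\R^n}\sum_{h=1}^\ell\exp\Big(-\frac{|e^{2\pi ih/\ell}y_k-y|^2}{c_6}\Big).
\]
If $|y_k|\to\infty$ along a subsequence, then the supremum tends to $1$, and we obtain $\ell\le2c_6m$. We fix $\ell_2>2c_6m$. For $\ell\ge\ell_2$ we may then assume that $y_k\to y_\infty\in\R^n$.

\emph{Step 4: Passing to the limit.} By Lemma~\ref{lem:linear}~(i), a subsequence of $(U_k)$ converges locally uniformly in $\R^n\times(-\infty,0]$. The limit $U$ is nonnegative, bounded, $\ell$-symmetric and uniformly H\"older continuous with some exponents $\theta,\frac\theta2$. It satisfies $U(y_\infty,0)=1$ and, by Fatou's lemma, $\irn U(\cdot,\tau)\le m$.

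Fix $\tau\le0$ and $s>0$. The functions $t\mapsto e^{t\Delta_k}U_k(\cdot,\tau-s)$ are uniformly bounded solutions of the heat equation whose initial values converge locally uniformly. By interior regularity and the uniqueness of bounded solutions in $\R^n$, they converge in $C^1_{loc}(\R^n)$ to $\Gamma(\cdot,t)*U(\cdot,\tau-s)$ for each $t>0$. Moreover, $\rho_k^{2-n}g_j(\rho_k^2s)\to a_js^{\frac n2-1}$ by \eqref{g}. Thanks to the majorant \eqref{maj2}, \eqref{Fk} thus implies that $F_k\to F[U]$ pointwise and boundedly. Hence $U$ solves \eqref{ancient} weakly.

To see that $U$ is classical, we split the integral defining $F[U]$ at $s=1$. By the mass bound, the part with $s>1$ and its spatial gradient are Lipschitz continuous in space and time. For $s\le1$ we use that $\nabla K(\cdot,s)$ has mean zero, so that
\[
\norm[L^\infty(\R^n)]{\nabla K(\cdot,s)*\varphi}\le Cs^{\frac n2-2+\frac\theta4}\norm[C^{\theta/2}(\R^n)]{\varphi}.
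\]
This bound is integrable over $s\in(0,1)$. Applying it and \eqref{Kbounds} to $U$ and to differences of translates of $U$, we see that $F[U]$ and $\nabla F[U]$ are bounded and H\"older continuous. Interior Schauder theory now gives $U\in C^{2,1}(\R^n\times(-\infty,0])$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm} and~\ref{thm:4d}]
Let $\ell\ge\ell_0:=\max\{\ell_1,\ell_2\}$. Since \eqref{kappa} holds, Lemma~\ref{lem:liouville} excludes the conclusion of Lemma~\ref{lem:rescale}. Hence there is $k\in\mathbb{N}$ such that every $\ell$-symmetric solution with $\io u\init\le m$ satisfies
\[
\norm[\Lom\infty]{u(\cdot,t)}\le k^nW(t)^n\qquad\text{for all }t\in(0,\Tmax).
\]
By Lemma~\ref{lem:ex} we have $\Tmax=\infty$, and \eqref{universal} follows. As $u$ is continuous up to $t=0$, it is bounded in $\Om\times(0,\infty)$, and by comparison so are $v_1$ and $v_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:steady}
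We prescribe the central density and leave the mass free.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For a radial $u\in C(\Ombar)$, let $v_1,v_2$ solve the Neumann problems for $D_1\Delta v_1-\beta v_1+\alpha u=0$ and $D_2\Delta v_2-\delta v_2+\gamma u=0$. Then $\Delta V=-\Theta u+f$ with $f:=\frac{\chi\beta}{D_1}v_1-\frac{\xi\delta}{D_2}v_2$, that is,
\begin{equation}\label{Vr}
V_r(r)=-\frac\Theta r\int_0^rsu(s)\ds+h[u](r),\qquad h[u](r):=\frac1r\int_0^rsf(s)\ds.
\end{equation}
In two dimensions we have $\norm[\Lom2]{f}\le C\norm[\Lom1]{u}$. By the Cauchy--Schwarz inequality there hence is $c_1>0$ such that $|h[u]|\le c_1$ whenever $\norm[\Lom1]{u}\le10\pi/\Theta$.

For $N>0$ and $h\in C([0,R])$ with $|h|\le c_1$, we consider the Volterra problem
\begin{equation}\label{volterra}
(\ln\tilde u)_r=-\frac wr+h,\qquad w(r):=\Theta\int_0^rs\tilde u(s)\ds,\qquad\tilde u(0)=N.
\end{equation}
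Its solution satisfies $0<\tilde u\le Ne^{c_1R}$ and therefore exists on $[0,R]$. It depends continuously on $h$ and is bounded in $C^1([0,R])$ by a constant independent of $h$. We claim that
\begin{equation}\label{claim}
w(R)\to4\qquad\text{as }N\to\infty,\text{ uniformly in }h.
\end{equation}

The function $y\mapsto\tilde u(N^{-1/2}y)/N$ solves \eqref{volterra} with initial value $1$ and with a perturbation bounded by $c_1N^{-1/2}$. It thus converges locally uniformly to $(1+\Theta y^2/8)^{-2}$. With $r_0:=\sqrt{72/(\Theta N)}$, we obtain $w(r_0)\to\frac{18}5$. For large $N$ we therefore have $w\ge\frac72$ on $[r_0,R]$, and \eqref{volterra} yields
\[
\tilde u(r)\le Ne^{c_1R}\min\{1,(r_0/r)^{7/2}\}.
\]
Consequently, $Rw_r(R)=\Theta R^2\tilde u(R)\to0$ and $\int_0^Rsw_r\ds=\Theta\int_0^Rs^2\tilde u\ds\to0$. On the other hand, \eqref{volterra} implies $(rw_r)_r=w_r(2-w+rh)$, so that
\[
2w(R)-\tfrac12w(R)^2=Rw_r(R)-\int_0^Rshw_r\ds\to0.
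\]
Since $w(R)\ge\frac72$, this proves \eqref{claim}.

We have $\io\tilde u=2\pi w(R)/\Theta$. For large $N$, the map which assigns to $u$ the solution $\tilde u$ of \eqref{volterra} with $h=h[u]$ is hence a continuous and compact self-map of the closed convex set
\[
\Big\{u\in C(\Ombar)\text{ radial}\ \Big|\ 0\le u\le Ne^{c_1R},\ \io u\le\frac{10\pi}\Theta\Big\}.
\]
Schauder's theorem provides a fixed point $u_N$. By \eqref{Vr} and \eqref{volterra}, it satisfies $\nabla u_N=u_N\nabla V$. Elliptic regularity shows that it gives rise to a classical steady state, and \eqref{claim} determines the limit of its mass.
\end{proof}

\appendix
\section{Data without symmetry}\label{app}
For completeness, we show that the entropy method used in \cite{jin_wang} yields boundedness without the conditions on $\beta$ and $\delta$ in \eqref{JW}.

\begin{prop}\label{prop:app}
Let $\Om\subset\R^2$ be a smooth bounded domain and $\frac{\xi\gamma}{\chi\alpha}\ge\max\{\frac{D_1}{D_2},\frac{D_2}{D_1}\}$. Then for all data as in \eqref{init}, the solution of \eqref{sys} is global and bounded.
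\end{prop}
\begin{proof}
We may assume $u\not\equiv0$ and, after a shift in time, that the solution is classical and $u$ is positive up to $t=0$. Let $a:=\chi\alpha$, $b:=\xi\gamma$, $w_1:=v_1/\alpha$ and $w_2:=v_2/\gamma$, so that $a\le b$ and $V=aw_1-bw_2$. Norms without subscript are those of $\Lom2$. Mass conservation and \cite[Lemma~1.3]{win_aggr} show that $\norm{w_1}$ and $\norm{w_2}$ are bounded.

It suffices to bound $\nabla V$ in $\Lom4$. Indeed, then $\norm[\Lom3]{u\nabla V}\le C\norm[\Lom\infty]{u}^{11/12}$, and Duhamel's formula gives $M\le C+CM^{11/12}$ for $M:=\sup_{\Om\times(0,T)}u$, uniformly in $T<\Tmax$.

If $a=b$, then $D_1=D_2$, and $V_t-D_1\Delta V=a(\delta w_2-\beta w_1)$ is bounded in $\Lom2$. This gives the desired bound.

Now let $a<b$. We set $I:=\io\frac{|\nabla u|^2}u$, $J:=\norm{\nabla w_1}^2+\norm{\nabla w_2}^2$, $H:=\norm{\Delta w_1}^2+\norm{\Delta w_2}^2$ and
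\[
E:=(b-a)\io u\ln u+\frac12\norm{\nabla V}^2+\frac{ab}2\norm{\nabla(w_1-w_2)}^2.
\]
In $E'$ the terms containing $\io u\Delta V$ cancel, and we obtain
\[
E'+(b-a)I+\io Q(\Delta w_1,\Delta w_2)\le CJ,
\]
where
\[
Q(y_1,y_2):=(a+b)(aD_1y_1^2+bD_2y_2^2)-2ab(D_1+D_2)y_1y_2.
\]
The form $Q$ is nonnegative, because the hypothesis implies $\frac{(a+b)^2}{ab}\ge\frac{(D_1+D_2)^2}{D_1D_2}$.

The embedding $W^{1,1}(\Om)\hookrightarrow\Lom2$ gives $\io u\ln u\le\norm{u}^2\le C(I+1)$. Testing the signal equations with $-\Delta w_j$ therefore yields $J'+cH\le C(I+1)$ with some $c>0$. Furthermore, $J\le C\sqrt H$. For small $\eps>0$ and a smaller $c>0$, the function $y:=E+\eps J$, which is bounded from below, thus satisfies
\[
y'+c(y+I+H)\le C.
\]
Hence the integrals of $H$ and $\norm{u}^2$ over time intervals of length at most one are bounded. Finally, by the Gagliardo--Nirenberg inequality,
\[
\ddt\norm{u}^2=-2\norm{\nabla u}^2-\io u^2\Delta V\le C(1+H)\norm{u}^2.
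\]
The uniform Gronwall lemma bounds $\norm{u}$, and the signal equations then bound $\nabla V$ in $\Lom4$.
\end{proof}

\end{document}
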